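# Real branch points, complete asymptotics and gap–smoothness theorems for periodic operators of fourth and higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the high-energy theorem of Badanin and Korotyaev for $H=\partial^4+\partial p\partial+q$ and extend it to real periodic operators of every order. For all integrable coefficients, all but finitely many branch points of the Floquet multipliers are real. We find their asymptotics at every level of smoothness, including a full expansion for smooth coefficients. The distances between paired branch points characterize Sobolev, Gevrey and analytic regularity of the coefficients, and can be prescribed freely at high energy. For $H$ we show that some $q\in L^1$ gives finitely many spectral gaps if and only if $p''\in L^1$.

## 1. Introduction

All coefficients are real, 1-periodic and in $L^1=L^1(\mathbb R/\mathbb Z)$. We write $\hat f(\nu)=\int_0^1f(x)e^{-2\pi i\nu x}dx$.

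### 1.1. Known results

The operator $H$ has Floquet multipliers $\tau_1^{\pm1},\tau_2^{\pm1}$. Put $\Delta_k=(\tau_k+\tau_k^{-1})/2$. The *resonances* $r_n^\pm$ are the zeros of the entire function $(\Delta_1-\Delta_2)^2$. Let $\lambda_n^\pm$ be the periodic and antiperiodic eigenvalues. The spectral gaps at high energy are the nonempty intervals $(\lambda_n^-,\lambda_n^+)$ [2, 3].

For $p',q\in L^1$ and $p_0=\hat p(0)$, Badanin and Korotyaev [2, Theorem 1.3 of the arXiv version] proved
$$\lambda_n^\pm=(\pi n)^4-p_0(\pi n)^2\pm\pi^2n^2|\hat p(n)|+O(1),$$
$$r_n^\pm=-4(\pi n)^4+2p_0(\pi n)^2\pm2\sqrt2\,\pi^2n^2|\hat p(n)|+O(1).$$
They deduced that there are infinitely many gaps, for every $q$, if $\hat p(n)$ decays slowly enough. The best further results I know are the following.

* **Even order.** For symmetric operators of even order $N$ with $L^1$ coefficients, [3] gives asymptotics with error $O(n^{N-3})$. It proves that large branch points are real provided the $n$-th Fourier coefficient of the coefficient of order $N-2$ has modulus at least $n^{-\alpha}$, with $\alpha<1$. Non-real resonances do occur [1].
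* **Sharper eigenvalue asymptotics.** For the eigenvalues of $H$, [4] obtains the error $o(n^{-1/2})$ if $p'',q\in L^1$, and $o(n^{-3/2})$ if $p''',q'\in L^1$. Remark 1.2(iv) there poses the full expansion for smooth $p,q$ as an open problem.
* **Other operators.** Reality results and inverse results exist for Euler–Bernoulli operators (see [12]) and for third order operators [5, 11]. For smooth operators of any order, [13] localizes the branch points.
* **Hill's operator.** For $N=2$ the relation between gaps and smoothness is well understood, by work of Hochstadt [7], Marchenko–Ostrovskii [10], Trubowitz [15], Kappeler–Mityagin [8], Djakov–Mityagin [6] and Pöschel [14].

### 1.2. Setting

Fix $N\ge2$ and nondecreasing sequences of integers $a_k,b_k\ge0$ with $a_k+b_k=k$. Consider
$$L=\partial^N+\sum_{k=0}^{N-2}\partial^{a_k}u_k\,\partial^{b_k},\qquad u=(u_0,\dots,u_{N-2}).$$
Symmetry is not assumed. The choice $a_k=0$ gives the classical form. The choice $a_k=\lfloor k/2\rfloor$, with $u_k=0$ for odd $k$, gives $H$ and, up to sign, the operators of [3].

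Let $\tau_1,\dots,\tau_N$ be the multipliers of $Ly=\lambda y$. The *ramifications* are the zeros of the entire function $\mathfrak D(\lambda)=\prod_{k<l}(\tau_k-\tau_l)^2$.

For $1\le j\le N-1$ and $n\ge1$ put
$$\theta_j=\frac{\pi j}N,\qquad T_{jk}=\frac{(\cot\theta_j+i)^{a_k}(\cot\theta_j-i)^{b_k}}{\sin\theta_j},\qquad \ell_{j,n}(u)=\sum_kT_{jk}(\pi n)^k\hat u_k(n).$$
We measure smoothness by
$$U(\nu)=\max_k\,(1+|\nu|)^k|\hat u_k(\nu)|.$$
For real $s\ge2-N$, condition $(C_s)$ means $U(n)=O(n^{-s})$. Condition $(C_{2-N})$ always holds.

A *weight* is an even function $w:\mathbb Z\to[1,\infty)$ with $w(0)=1$ and $w(\nu+\nu')\le w(\nu)w(\nu')$. It is *subexponential* if $\log w(n)=o(n)$. Let $X_w$ be the space of $u$ with $\|u\|_w=\|wU\|_{\ell^2}<\infty$. For $w=(1+|\nu|)^s$ this means $u_k\in H^{s+k}$. Gevrey weights $e^{c|\nu|^\alpha}$, $0<\alpha<1$, are also subexponential.

Call $I\subset\{0,\dots,N-2\}$ and $J\subset\{1,\dots,N-1\}$ an *admissible pair* if $(T_{jk})_{j\in J,k\in I}$ is square and invertible. Any two singletons are admissible. By Vandermonde's formula, so are the two full sets and, in the symmetric case, $I=\{0,2,\dots,N-2\}$, $J=\{1,\dots,N/2\}$.

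### 1.3. Results

**Theorem 1 (reality and asymptotics).**

(a) For every $u$, the ramifications, counted with multiplicity and with finitely many omitted, form $N-1$ sequences of pairs of **real** numbers $\lambda^-_{j,n}\le\lambda^+_{j,n}$, where $1\le j\le N-1$ and $n\ge n_0$.

(b) Assume $(C_s)$. There is a real Laurent polynomial
$$\Lambda(\xi)=\xi^N+\sum_{2\le r<N+s+1}\Lambda_r\xi^{N-r},\qquad\Lambda_2=\hat u_{N-2}(0),$$
such that for every $j$
$$\lambda^\pm_{j,n}=\Lambda(\mu_{j,n}+i\pi n)\pm|\ell_{j,n}(u)|+O(n^{-s-1}).$$
Here $\mu_{j,n}=\pi n\cot\theta_j+O(1/n)$ is the real number that makes the first term real. That term is a convergent Laurent series in $1/n$. For smooth $u$ this gives a full asymptotic expansion, with $\Lambda_r$ determined by the recursion (12).

Put $\gamma_{j,n}=\lambda^+_{j,n}-\lambda^-_{j,n}$. In the next two theorems $(I,J)$ is any admissible pair. For the full pair, the assumptions on $k\notin I$ are vacuous.

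**Theorem 2 (gaps and smoothness).**

(a) Let $s\ge 2-N$ and $\hat u_k(n)=O(n^{-s-k})$ for $k\notin I$. Then $(C_s)$ holds if and only if $\gamma_{j,n}=O(n^{-s})$ for all $j\in J$.

(b) For every weight $w$, every $u\in X_w$ and every $j$,
$$\sum_n n^2w(n)^2\big(\gamma_{j,n}-2|\ell_{j,n}(u)|\big)^2<\infty.$$

(c) Let $w$ be subexponential and $(w(n)n^k\hat u_k(n))\in\ell^2$ for $k\notin I$. Then $u\in X_w$ if and only if $(w(n)\gamma_{j,n})\in\ell^2$ for all $j\in J$.

(d) Let $u_k$ be real analytic for $k\notin I$. Then all $u_k$ are real analytic if and only if $\gamma_{j,n}$ decays exponentially for all $j\in J$.

**Theorem 3 (prescribing the gaps).** Let $w$ be a weight, let $u\in X_w$, and let $\delta_{j,n}\ge0$ satisfy $(w(n)\delta_{j,n})\in\ell^2$ for $j\in J$. Every neighbourhood of $u$ in $X_w$ contains a $\tilde u$ with $\tilde u_k=u_k$ for $k\notin I$ and
$$\gamma_{j,n}(\tilde u)=\delta_{j,n}\qquad\text{for all } j\in J\text{ and all large } n.$$

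In particular, operators with only finitely many nonzero $\gamma_{j,n}$ are dense in $X_w$. By Theorem 2(d) their coefficients are analytic.

**Theorem 4 (the operator $H$).** Let $p,q\in L^1$.

(a) All but finitely many resonances are real. If $\hat p(n)=O(n^{-s-2})$ and $\hat q(n)=O(n^{-s})$ with $-1\le s\le1$, then, with $\kappa=\hat q(0)-\frac18\|p-p_0\|_2^2$,
$$\lambda_n^\pm=(\pi n)^4-p_0(\pi n)^2+\kappa\pm|\hat q(n)+\pi^2n^2\hat p(n)|+O(n^{-s-1}),$$
$$r_n^\pm=-4(\pi n)^4+2p_0(\pi n)^2-\tfrac14p_0^2+\kappa\pm\sqrt2\,|\hat q(n)+2\pi^2n^2\hat p(n)|+O(n^{-s-1}).$$

(b) For $s\ge0$, we have $(p,q)\in H^{s+2}\times H^s$ if and only if both $n^s(\lambda_n^+-\lambda_n^-)$ and $n^s(r_n^+-r_n^-)$ belong to $\ell^2$. The spectral gap lengths are bounded if and only if $n^2\hat p(n)$ is bounded.

(c) If $p''\notin L^1$, the spectrum has infinitely many gaps for every $q\in L^1$. If $p''\in L^1$, it has finitely many gaps for a dense set of $q\in L^1$.

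(d) There is $\varepsilon_0>0$ with the following property. Whenever $|p_0|+\|p''\|_1\le\varepsilon_0$, some $q\in L^1$ gives $\lambda_n^-=\lambda_n^+$ for all $n\ge1$. The spectrum is then a half-line.

**What is new.** Reality of the large ramifications no longer needs any condition on the Fourier coefficients. The error terms for $H$ compare as follows.

| Hypothesis | Known, $\lambda_n^\pm$ | Known, $r_n^\pm$ | Here, both |
|---|---|---|---|
| $p',q\in L^1$ | $O(1)$ | $O(1)$ | $O(1)$ |
| $p'',q\in L^1$ | $o(n^{-1/2})$ | $O(1)$ | $O(n^{-1})$ |
| $p''',q'\in L^1$ | $o(n^{-3/2})$ | $O(1)$ | $O(n^{-2})$ |
| $p,q\in C^\infty$ | expansion asked for in [4] | $O(1)$ | full expansion |

I know of no earlier version of Theorems 2 and 3 for $N\ge4$. Theorem 4(c) replaces the sufficient condition of [2, 3] for infinitely many gaps by an exact one. Parts (c) and (d) also show that Hochstadt's theorem (finitely many gaps imply smoothness) fails for $H$, even when there are no gaps at all. So the resonances cannot be dropped from (b).

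**Sources of the method.** The Fourier reduction with submultiplicative weights comes from Kappeler–Mityagin [8] and Djakov–Mityagin [6]. Treating gaps as nonlinear Fourier coefficients, and flattening the weight at low frequencies, follow Pöschel [14]. The picture of a double point opening into a real oval is familiar from Krichever's work [9].

## 2. Floquet solutions in Fourier space

Put $a=a_{N-2}$ and $b=b_{N-2}$, so $a+b=N-2$. A solution of $Ly=\lambda y$ means a distributional solution $y\in C^b$. Equivalently, the quasi-derivatives
$$y_0=y,\qquad y_{r+1}=y_r'+\sum_{k:\,a_k=N-1-r}u_ky_{b_k}$$
are absolutely continuous up to $y_{N-1}$, and $y_N=\lambda y$. Here $y_r=y^{(r)}$ for $r\le b+1$.

This is a first order system with $L^1$ coefficients. Its monodromy matrix is invertible, entire in $\lambda$, real for real $\lambda$, and continuous in $u$. The multipliers are its eigenvalues.

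Given $\xi_0\in\mathbb C$ and $|\lambda|\geq1$, put
$$\xi_m=\xi_0+2\pi im,\qquad\rho_m=|\lambda|^{1/N}+|\xi_m|,\qquad V_{ml}=\sum_k\xi_m^{a_k}\,\hat u_k(m-l)\,\xi_l^{b_k}.$$
Expand a Floquet solution as $y=\sum c_me^{\xi_mx}$. We see that $e^{\xi_0}$ is a multiplier if and only if
$$(\lambda-\xi_m^N)c_m=\sum_lV_{ml}c_l\qquad(m\in\mathbb Z)\tag{1}$$
has a nonzero solution with $\|c\|:=\sum\rho_m^b|c_m|<\infty$. Indeed, a Floquet solution has $c_m=O(|m|^{-b-2})$, and conversely $\|c\|<\infty$ gives $y\in C^b$.

In Sections 2 and 3, all constants, thresholds and $o(1)$ terms depend only on $N$ and on a bound for $\sup_{k,\nu}|\hat u_k(\nu)|$. We begin with a classical fact, proved here in the uniform form we need.

**Lemma 5.** As $|\lambda|\to\infty$, the multipliers, counted with multiplicity, are $e^{\zeta+o(1)}$, where $\zeta$ runs over the $N$-th roots of $\lambda$.

*Proof.* Fix a small $\varepsilon>0$. Put $Z=|\lambda|^{1/N}$ and $d_m=\min_\zeta|\xi_m-\zeta|$, and suppose that all $d_m\ge\varepsilon$. Every root except a nearest one is at distance at least $c\rho_m$ from $\xi_m$. Also $\rho_m\ge\max(Z,d_m)$. Hence
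$$\sum_m\frac{\rho_m^{N-2}}{|\lambda-\xi_m^N|}\le C\sum_m\frac1{(Z+d_m)d_m}\le C\,\frac{\varepsilon^{-1}+\log Z}Z.$$
Since $|V_{ml}|\le C\rho_m^a\rho_l^b$, equation (1) forces $c=0$ for large $Z$.

The same holds for $tu$, $0\le t\le1$. Along this homotopy the logarithms of the multipliers move continuously in $\mathbb C/2\pi i\mathbb Z$. They start at the points $\zeta$ and stay in the union of the $N$ discs of radius $\varepsilon$ about these points. So each moves by at most $2N\varepsilon$. ∎

## 3. Reality of the ramifications

### 3.1. Reduction to a 2×2 matrix

Fix $j$ and a large $n$. Write $\theta=\theta_j$ and $\omega=\pi n(\cot\theta+i)=|\omega|e^{i\theta}$, so that $\omega^N=(-1)^j|\omega|^N$. The *chart* $(j,n)$ has complex coordinates $z=(\eta,t)$, with $|\eta|,|t|<2$, defined by
$$\xi_0=\bar\omega+\eta,\qquad\lambda=\omega^N+Et,\qquad E=(-1)^jN|\omega|^{N-1}.$$
Then $\xi_n=\omega+\eta$ and $\rho_m\asymp n+|m|$.

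Two of the $N$-th roots of $\lambda$ are
$$\zeta_0=\bar\omega+te^{-i\theta}+O(1/n),\qquad\zeta_n=\omega+te^{i\theta}+O(1/n).\tag{2}$$
They satisfy $|\xi_m-\zeta_\alpha|\ge|m-\alpha|$ for $\alpha\in\{0,n\}$. The real parts of the other roots differ from $\operatorname{Re}\omega$ by at least $cn$, so these roots are at distance at least $c\rho_m$ from $\xi_m$.

For $m\ne0,n$ and $\nu\in\mathbb Z$ define
$$G_m=\frac1{\lambda-\xi_m^N},\qquad g(m)=\frac1{|m(n-m)|},\qquad v(\nu)=\sum_kn^{k-(N-2)}|\hat u_k(\nu)|.$$
Then
$$|G_m|\le C\rho_m^{2-N}g(m),\qquad|V_{ml}|\le C\rho_m^a\rho_l^b\,v(m-l),\qquad\sum_{m\neq0,n} g(m)\le C\frac{\log n}n.\tag{3}$$

Given $c_0$ and $c_n$, the equations (1) with $m\ne0,n$ therefore have a unique solution, given by a Neumann series. For $\alpha,\alpha'\in\{0,n\}$ let $S_{\alpha\alpha'}=\sum_{r\ge0}S^{(r)}_{\alpha\alpha'}$, where $S^{(0)}_{\alpha\alpha'}=V_{\alpha\alpha'}$ and
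$$S^{(r)}_{\alpha\alpha'}=\sum_{m_1,\dots,m_r\ne0,n}V_{\alpha m_1}G_{m_1}V_{m_1m_2}\cdots G_{m_r}V_{m_r\alpha'}.$$
The interior powers of $\rho_m$ cancel, so
$$|S^{(r)}_{\alpha\alpha'}|\le C^{r+1}n^{N-2}\sum v(\alpha-m_1)g(m_1)v(m_1-m_2)\cdots g(m_r)v(m_r-\alpha').\tag{4}$$
Thus $S_{\alpha\alpha'}$ is holomorphic in the chart and is $O(n^{N-2})$. It is continuous in $u$ for the norm $\sup|\hat u_k(\nu)|$, uniformly in $z$.

Solutions of (1) correspond bijectively to null vectors of the matrix
$$\mathcal S(z)=\frac1E\Big((\xi_\alpha^N-\lambda)\delta_{\alpha\alpha'}+S_{\alpha\alpha'}\Big)_{\alpha,\alpha'}
=\begin{pmatrix}e^{i\theta}\eta-t&0\\0&e^{-i\theta}\eta-t\end{pmatrix}+O(1/n).\tag{5}$$

Now let $z$ be real. Then $\bar\xi_m=\xi_{n-m}$. Since $u$ is real, $\overline{V_{ml}}=V_{n-m,n-l}$ and $\overline{G_m}=G_{n-m}$. With $A=\mathcal S_{00}$ and $B=\mathcal S_{n0}$ we obtain
$$\mathcal S=\begin{pmatrix}A&\bar B\\B&\bar A\end{pmatrix},\qquad\det\mathcal S=|A|^2-|B|^2\qquad(z\in\mathbb R^2).\tag{6}$$
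This symmetry takes the place of self-adjointness.

The map $A_0(\eta,t)=e^{i\theta}\eta-t$ is a real-linear isomorphism $\mathbb R^2\to\mathbb C$. By (5) and Cauchy's estimates, $A-A_0$ and $B$ are $O(1/n)$ in $C^1([-1,1]^2)$. By the contraction principle, $A$ has a unique zero $z_*=(\eta_*,t_*)$ in this square, and $z_*=O(1/n)$. Put
$$\lambda_*=\omega^N+Et_*\in\mathbb R,\qquad\chi=\frac{S_{n0}(z_*)}{\sin\theta}.$$

### 3.2. The two ramifications in a chart

Let $|t|\le1/2$. By Lemma 5 and (2), exactly two multipliers, counted with multiplicity, have the form $e^{\bar\omega+\eta}$ with $|\eta|<1$. They are given by $\eta_{1,2}=te^{\pm i\theta}+o(1)$. The symmetric function
$$d(t)=(\eta_1-\eta_2)^2=-4t^2\sin^2\theta+o(1)$$
is holomorphic. By Rouché's theorem it has exactly two zeros in $|t|<1/2$.

**Proposition 6.** Both zeros are real. The corresponding values of $\lambda$ are
$$\lambda^\pm_{j,n}=\lambda_*\pm|\chi|\,(1+O(1/n)).\tag{7}$$

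*Proof.* Let $t\in[-\frac12,\frac12]$. The number $e^{\bar\omega}$ and the monodromy matrix are real, so $\{\eta_1,\eta_2\}$ is invariant under conjugation. By (5), $\det\mathcal S(\pm1,t)>0$. This gives two implications.

* If $\det\mathcal S(\eta,t)<0$ for some $\eta\in[-1,1]$, then $\eta_1,\eta_2$ are real and distinct, so $d(t)>0$.
* If $\det\mathcal S(\eta,t)>0$ for all $\eta\in[-1,1]$, then $\eta_1,\eta_2$ are non-real conjugates, so $d(t)<0$.

The $C^1$ bounds give, for real $z$,
$$|A(z)|-|B(z)|=|A_0(z-z_*)|\,(1+O(1/n))-|B(z_*)|.$$
The minimum of $|A_0(z-z_*)|$ over $\eta\in[-1,1]$ is $|t-t_*|\sin\theta$. Put $\delta=|\chi/E|=O(1/n)$. By (6),
$$d(t)>0\ \text{ if }|t-t_*|<\delta(1-C/n),\qquad d(t)<0\ \text{ if }|t-t_*|>\delta(1+C/n).$$
If $\delta>0$, this gives two distinct real zeros satisfying (7). If $\delta=0$, then $\mathcal S(z_*)=0$, so $d(t_*)=0$. Since $d<0$ on both sides of $t_*$, this zero is double. ∎

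*Proof of Theorem 1(a).* Let $\tau$ be a multiple multiplier at a large $\lambda$. By Lemma 5, $\tau=e^{\zeta+o(1)}=e^{\zeta'+o(1)}$ for two distinct $N$-th roots of $\lambda$. After interchanging them if necessary, $\zeta-\zeta'=2\pi in+o(1)$ with a positive integer $n\asymp|\lambda|^{1/N}$.

Write $\zeta'=\zeta e^{-2i\theta_j}$. Then $\zeta=\omega+o(1)$. So $(\tau,\lambda)$ has coordinates $z=o(1)$ in the chart $(j,n)$, and $\tau$ is exactly double.

A pair $(\tau,\lambda)$ satisfies $|\eta|<1$, $|t|\le1/2$ in at most one chart. Indeed, $\log|\tau|=|\omega|\cos\theta_j+O(1)$ and $|\lambda|^{1/N}=|\omega|+\operatorname{Re}t+o(1)$ determine first $j$ and then $n$. Hence the order of a large zero of $\mathfrak D$ is the sum of the orders of the corresponding zeros of the functions $d$. Proposition 6 completes the proof. ∎

Define
$$\beta_{j,n}(u)=\frac{\gamma_{j,n}}2\,\frac\chi{|\chi|},\qquad\text{with }\beta_{j,n}=0\text{ if }\chi=0.$$
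Then $\gamma_{j,n}=2|\beta_{j,n}|$ and $|\beta_{j,n}-\chi|\le C|\chi|/n$. The point $z_*$, and hence $\chi$, is continuous in $u\in (L^1)^{N-1}$. So is $\gamma_{j,n}$, by Hurwitz's theorem. Since $|\beta_{j,n}|\le2|\chi|$, the function $\beta_{j,n}$ is continuous also where $\chi=0$.

## 4. The gap estimate

**Lemma 7.** Let $s\ge2-N$, let $w$ be a weight, and suppose that
$$f(\nu):=w(\nu)\max_k\,(1+|\nu|)^{\max(s+k,0)}|\hat u_k(\nu)|\le R\qquad(\nu\in\mathbb Z).$$
There are $C$ and $n_1$, depending on $N,s,R$ but **not on $w$**, such that for $n\ge n_1$
$$n^sw(n)|\beta_{j,n}-\ell_{j,n}|\le C\Big(\frac{f(n)}n+\sum_{m\ne0,n}f(n-m)g(m)f(m)+\frac{\log^2n}{n^2}\Big)\le C\frac{\log n}n.\tag{8}$$
Moreover, $(C_s)$ implies
$$\chi=\ell_{j,n}+O(n^{-s-1}),\qquad\beta_{j,n}=\ell_{j,n}+O(n^{-s-1}).\tag{9}$$

*Proof.* Put $\sigma=s+N-2\ge0$ and
$$W(\nu)=w(\nu)\,(1+\min(|\nu|,n))^\sigma.$$
This is a weight, and $W(n)\ge n^{s+N-2}w(n)$. Since $1+\min(|\nu|,n)\le2n$, we have $Wv\le Cf$.

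The arguments of $v$ in (4) for $S_{n0}^{(r)}$ add up to $n$. Submultiplicativity therefore gives
$$n^sw(n)|S^{(r)}_{n0}|\le C^{r+1}\sum f(n-m_1)g(m_1)f(m_1-m_2)\cdots g(m_r)f(m_r).$$
By (3), the terms $r\ge2$ total $O(n^{-2}\log^2n)$. The term $r=1$ is the middle term of (8). Since $\eta_*=O(1/n)$,
$$V_{n0}(z_*)/\sin\theta=\ell_{j,n}+O(n^{N-4}v(n)).$$
Also $|\ell_{j,n}|\le Cn^{N-2}v(n)$ and $|\beta_{j,n}-\chi|\le C|\chi|/n$. This proves (8).

For (9) take $w=1$; then $f$ is bounded by $(C_s)$. It remains only to show that $S^{(1)}_{n0}=O(n^{-s-1})$.

*Case $\sigma>0$.* We have $v(m)\le C\min(|m|,n)^{-\sigma}$ for $m\neq0$, so $\sum v(m)g(m)=O(1/n)$. One of $|m|$ and $|n-m|$ is at least $n/2$, and $g(m)=g(n-m)$. So (4) gives $S^{(1)}_{n0}=O(n^{N-2-\sigma-1})$, as required.

*Case $\sigma=0$.* We prove the slightly stronger statement
$$S^{(1)}_{\alpha\alpha'}=O(n^{N-3})\qquad\text{for all }\alpha,\alpha'\in\{0,n\}.\tag{10}$$
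Terms involving some $u_k$ with $k<N-2$ are $O(n^{N-4}\log n)$. The remaining term is
$$\xi_\alpha^a\xi_{\alpha'}^b\sum_m\hat u_{N-2}(\alpha-m)\,k_m\,\hat u_{N-2}(m-\alpha'),$$
where $k_0=k_n=0$ and, for other $m$,
$$k_m=\frac{\xi_m^{N-2}}{\lambda-\xi_m^N}=-\sum_{\zeta^N=\lambda}\frac1{N\zeta(\xi_m-\zeta)}.$$

For $\zeta\ne\zeta_0,\zeta_n$, the numbers $1/(\xi_m-\zeta)$ are the Fourier coefficients of $e^{(\zeta-\xi_0)x}/(1-e^{\zeta-\xi_0})$ on $(0,1)$. This function is uniformly bounded because $|\operatorname{Re}(\zeta-\xi_0)|\ge1$.

For $\zeta=\zeta_l$ with $l\in\{0,n\}$, they equal $1/(2\pi i(m-l))+O((m-l)^{-2})$ when $m\ne l$. These are the coefficients of a modulated sawtooth plus a uniformly bounded function. Deleting the remaining bounded terms with $m\in\{0,n\}$ does not affect boundedness.

So the summable sequence $(k_m)$ consists of the Fourier coefficients of a function of supremum norm $O(1/n)$. The sum over $m$ is a double integral of this function, evaluated at $x-x'$, against two modulated copies of $u_{N-2}$. It is therefore at most $C\|u_{N-2}\|_1^2/n$ in modulus. This proves (10). ∎

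## 5. The positions of the gaps

### 5.1. Proof of Theorem 1(b)

By (7) and (9), $\lambda_{j,n}^\pm=\lambda_*\pm|\ell_{j,n}|+O(n^{-s-1})$. Put $\xi_*=\bar\omega+\eta_*$. The equation $A(z_*)=0$ reads $\lambda_*=\xi_*^N+S_{00}(z_*)$. We shall construct $\Lambda$ with
$$\lambda_*=\Lambda(\xi_*)+O(n^{-s-1}).\tag{11}$$
If $\sigma=s+N-2=0$, this follows from (4) and (10) with $\Lambda=\xi^N+\hat u_{N-2}(0)\xi^{N-2}$. Steps 1–3 treat $\sigma>0$.

*Step 1: finite sections.* Fix a large $C_0=C_0(N)$. Let $K$ run through the powers of two, starting from a large $K_0$. Suppose that $\xi_0=\xi$, $|\xi|\ge C_0K$ and $|\lambda-\xi^N|\le|\xi|^{N-1}$. For $|m|,|l|\le K$ we then have
$$|V_{ml}|\le C|\xi|^{N-2},\qquad|G_m|\le|m|^{-1}|\xi|^{1-N}\quad(m\ne0).$$

Let $S_K(\xi,\lambda)$ be the series for $S_{00}$ with summation over $0<|m_i|\le K$ only. It converges, is holomorphic, and is $O(|\xi|^{N-2})$ uniformly in $K$. By Cauchy's estimate, $\partial_\lambda S_K=O(1/|\xi|)$ on the concentric disc of half the radius.

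By Rouché's theorem, $\lambda=\xi^N+S_K(\xi,\lambda)$ has a unique solution in the disc. Call it $F_K(\xi)$. It is holomorphic in $\xi$, and $F_K(\xi)=\xi^N+O(|\xi|^{N-2})$. It is the only eigenvalue in this disc of the matrix
$$(\xi_m^N\delta_{ml}+V_{ml})_{|m|,|l|\le K}.$$
Conjugating and replacing $m$ by $-m$ gives $F_K(\bar\xi)=\overline{F_K(\xi)}$. So the Laurent coefficients of $F_K$ are real.

*Step 2: comparison.* Choose a non-integer $s'\in(s+1,s+1+\sigma)$. We claim that
$$F_{2K}(\xi)-F_K(\xi)=O(K^{-s'})\quad\text{if }|\xi|=2C_0K,$$
$$\lambda_*-F_K(\xi_*)=O(K^{-s'})\quad\text{if }C_0K\le|\xi_*|<2C_0K.$$

In the second case $K<n\le CK$, as $C_0$ is large. The difference $S_{00}-S_K$ is a sum over closed paths from $0$ that visit some $|m|>K$. Take the weight $W$ of Lemma 7 with $w=1$. Its product over the steps of such a path is at least $W(m)W(-m)\ge K^{2\sigma}$. Since $Wv\le C$, the termwise bounds behind (4) give
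$$|S_{00}-S_K|\le CK^{N-2-2\sigma}\,\frac{\log K}K=O(K^{-s'}).$$
The bound on $\partial_\lambda S_K$ turns this into the second claim.

The first claim follows in the same way from $S_{2K}-S_K$. There we replace $n$ by $K$ in $v$ and $W$, and replace $g(m)$ by $1/(K|m|)$ for $0<|m|\le2K$.

*Step 3: dyadic summation.* For a Laurent series $D$, let $D^+$ contain the powers $\xi^l$ with $l>-s'$, and let $D^-=D-D^+$. Put $D_K=F_{2K}-F_K$.

By Cauchy's estimate, the coefficient of $\xi^l$ in $D_K$ is $O(K^{-s'-l})$. It vanishes for $l>N-2$. Thus
$$\Lambda=F_{K_0}^++\sum_{K\ge K_0}D_K^+$$
converges coefficientwise to a real Laurent polynomial.

On $|\xi|=2C_0K$ we have $D_K^-=O(K^{-s'})$. The maximum principle gives
$$|D_K^-(\xi)|\le CK^{-s'}(K/|\xi|)^{\lceil s'\rceil}\qquad(|\xi|\ge2C_0K).$$
Summing geometric series, we obtain for $C_0K\le|\xi|<2C_0K$
$$F_K-\Lambda=F_{K_0}^-+\sum_{K'<K}D_{K'}^--\sum_{K'\ge K}D_{K'}^+=O(K^{-s'}).$$
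Together with Step 2 this proves (11). The powers $\xi^l$ with $l\le-s-1$ can now be discarded.

*Step 4: elimination of $\eta_*$.* The function
$$\Phi(X,\epsilon)=\epsilon^N\Lambda((X+i)/\epsilon)=(X+i)^N+O(\epsilon^2)$$
is analytic near $(\cot\theta,0)$. At this point
$$\operatorname{Im}\Phi=0,\qquad\partial_X\operatorname{Im}\Phi=(-1)^{j+1}N\sin^{2-N}\theta\ne0.$$
So $\operatorname{Im}\Phi=0$ has a unique real analytic solution $X(\epsilon)=\cot\theta+O(\epsilon^2)$. Put $\epsilon=1/(\pi n)$ and $\mu_{j,n}=X(\epsilon)/\epsilon$.

Write $\bar\xi_*=(X_*+i)/\epsilon$. Since $\lambda_*$ is real, (11) gives $\operatorname{Im}\Phi(X_*,\epsilon)=O(n^{-N-s-1})$. Hence $X_*-X(\epsilon)=O(n^{-N-s-1})$, and
$$\lambda_*=\Lambda(\mu_{j,n}+i\pi n)+O(n^{-s-1}).$$

*Step 5: the coefficients.* Write
$$e^{-\xi x}Le^{\xi x}=\xi^N+N\xi^{N-1}\partial+\sum_{l\ge2}\xi^{N-l}L_l.$$
Normalize the eigenvector belonging to $F_K$ by $c_0=1$. Then $\sum c_me^{2\pi imx}=\sum_{r\ge0}\varphi_r(x)\xi^{-r}$, where $\varphi_0=1$ and the other $\varphi_r$ are periodic with mean zero.

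Comparing powers of $\xi$ shows that these functions and the coefficients of $F_K$ satisfy the projection onto frequencies $|m|\le K$ of
$$N\varphi_{r-1}'+\sum_{l=2}^r(L_l-\Lambda_l)\varphi_{r-l}=0,\qquad\Lambda_r=\sum_{l=2}^r\int_0^1L_l\varphi_{r-l}\,dx\qquad(r\ge2).\tag{12}$$
By Step 3, the coefficients of $\Lambda$ are the limits of those of $F_K$. In particular $\Lambda_2=\hat u_{N-2}(0)$. For smooth $u$, induction on $r$ shows that the $\varphi_r$ converge in $C^\infty$ as $K\to\infty$. So (12) holds without the projection and determines all $\Lambda_r$. ∎

### 5.2. Proof of Theorem 4(a)

For $H$ the multipliers come in reciprocal pairs [2, 3], and
$$\mathfrak D=2^8(\Delta_1^2-1)(\Delta_2^2-1)(\Delta_1-\Delta_2)^4.$$
The two multipliers in the chart $(2,n)$ are reciprocal, so $\lambda_{2,n}^\pm=\lambda_n^\pm$. Inversion interchanges the charts $(1,n)$ and $(3,n)$, so $\lambda_{1,n}^\pm=\lambda_{3,n}^\pm=r_n^\pm$. Reality follows from Theorem 1(a).

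Replacing $\xi$ by $-\xi$ transposes the matrix of Step 1 and reverses its indices. Hence $F_K$ and $\Lambda$ are even.

Here $L_2=6\partial^2+p$, $L_3=4\partial^3+p\partial+\partial p$ and $L_4=H$. For $s\ge-1$ we have $\tilde p=p-p_0\in L^2$. The projected recursion gives, as $K\to\infty$ and with convergence in $L^2$,
$$\varphi_1'=-\tfrac14\tilde p,\qquad\varphi_2=\tfrac18\tilde p+\tfrac12\varphi_1^2+\text{const}.$$
Therefore
$$\Lambda_4=\int_0^1(\tilde p\varphi_2+p\varphi_1'+q)\,dx=\kappa.$$

For $-1\le s\le1$ we may thus use $\Lambda=\xi^4+p_0\xi^2+\kappa$. Then $\mu_{2,n}=0$ and $\mu_{1,n}^2=\pi^2n^2-p_0/2$. Substituting into Theorem 1(b) gives both formulas. ∎

## 6. Proof of Theorem 2

Put
$$\Gamma(n)=\max_{j\in J}\gamma_{j,n}+\max_{k\notin I}\,(1+n)^k|\hat u_k(n)|,$$
where an empty maximum is zero. Inverting $(T_{jk})_{J\times I}$ gives, for large $n$,
$$U(n)\le C_1\Big(\Gamma(n)+\max_j|\beta_{j,n}-\ell_{j,n}|\Big).\tag{13}$$
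The constant $C_1$ depends only on the matrix $T$.

**(a)** By (9), $(C_s)$ implies $\gamma_{j,n}=O(n^{-s})$. Conversely, let $\Gamma(n)=O(n^{-s})$. By (9) and (13), $(C_{s_1})$ implies $(C_{\min(s,s_1+1)})$. Starting from $s_1=2-N$, we reach $(C_s)$ in finitely many steps.

**(b)** Use (8) with $s=0$, so that $f=wU\in\ell^2$. Since $ng(m)\le|m|^{-1}+|n-m|^{-1}$,
$$n\,w(n)|\beta_{j,n}-\ell_{j,n}|\le C\big(f(n)+(f*f_1)(n)+n^{-1}\log^2n\big),$$
where $f_1(m)=f(m)/|m|$ and $f_1(0)=0$. As $f_1\in\ell^1$, the right side is in $\ell^2$ by Young's inequality.

This also proves the "only if" parts of (c) and (d). For (d), use $w=e^{c|\nu|}$ with small $c>0$.

**The converses in (c) and (d).** For a weight $w$ and $\varepsilon>0$ define
$$w_\varepsilon(\nu)=\inf_{l\in\mathbb Z}w(l)e^{\varepsilon|\nu-l|}.$$
This is a weight, and $w_\varepsilon(\nu)\le\min(w(\nu),e^{\varepsilon|\nu|})$.

*Claim. If $w\Gamma$ is bounded, then $w_\varepsilon U$ is bounded for some $\varepsilon>0$.*

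By (a) with $s=0$, the number $R_0=\sup U$ is finite. Put $R=4R_0+2C_1\sup(w\Gamma)+2$. The constants in (8) do not depend on the weight. So (8) and (13) give an $M$ with this property: for every weight $w'\le w$ with $\sup w'U\le R$, we have $w'(n)U(n)\le R/2$ for all $n\ge M$.

Take $\varepsilon=(\log2)/M$. For $t\ge1$, the function $w'=\min(w_\varepsilon,t)$ is a weight. It satisfies $w'\le w$ everywhere and $w'\le2$ on $|\nu|\le M$. Hence
$$Y(t)=\sup_\nu\,\min(w_\varepsilon(\nu),t)\,U(\nu)$$
satisfies $Y(t)\le R/2$ whenever $Y(t)\le R$. The function $Y$ is finite and continuous, and $Y(1)=R_0\le R/2$. So $Y(t)\le R/2$ for all $t$. Letting $t\to\infty$ proves the claim.

For (d) take $w=e^{c|\nu|}$ with small $c>0$. Then $w_\varepsilon\ge e^{\min(c,\varepsilon)|\nu|}$, so $U$ decays exponentially.

For (c), submultiplicativity and subexponential growth give
$$w_\varepsilon(\nu)\ge w(\nu)\inf_l\frac{e^{\varepsilon|l|}}{w(l)}\ge c\,w(\nu).$$
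So $wU$ is bounded. Now (8) and (13) give $w(n)U(n)\le C_1w(n)\Gamma(n)+Cn^{-1}\log n$, which is in $\ell^2$. ∎

*Proof of Theorem 4(b).* For the first statement apply Theorem 2(c) with $I=\{0,2\}$ and $J=\{1,2\}$. For the second apply Theorem 2(a) with $s=0$ and $I=J=\{2\}$. ∎

## 7. Prescribing the gaps

The next lemma makes the linear approximation exact by a small correction.

**Lemma 8.** Let $(I,J)$ be admissible, let $w$ be a weight, and let $\sup wU\le R$. There is $M_0=M_0(R)$ such that for every $M\ge M_0$ and every set $\mathcal N\subset\{M,M+1,\dots\}$ there is a real $h\in X_w$ with these properties:

* $h_k=0$ for $k\notin I$, and each $\hat h_k$ is supported in $\pm\mathcal N$;
* $\|h\|_w\le CM^{-1/6}$;
* $\gamma_{j,n}(u+h)=2|\ell_{j,n}(u)|$ for all $j\in J$ and $n\in\mathcal N$.

*Proof.* Let $\mathcal K$ be the set of real $h$ that have the first property and satisfy
$$w(n)|\ell_{j,n}(h)|\le n^{-2/3}\qquad(j\in J,\ n\in\mathcal N).$$
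By admissibility, these numbers $\ell_{j,n}(h)$ can be chosen freely and determine $h$. Since $\sum n^{-4/3}<\infty$, the set $\mathcal K$ is compact and convex in $X_w$, and $\|h\|_w\le CM^{-1/6}$ on it. For large $M$, Lemma 7 applies to every $u+h$ with $s=0$ and bound $R+1$.

Define $\Psi(h)$, with the first property, by
$$\ell_{j,n}(\Psi(h))=\ell_{j,n}(u+h)-\beta_{j,n}(u+h)\qquad(j\in J,\ n\in\mathcal N).$$
By (8), $w(n)$ times the modulus of the right side is at most $Cn^{-1}\log n\le n^{-2/3}$, if $M$ is large. So $\Psi(\mathcal K)\subset\mathcal K$.

Each coordinate of $\Psi$ is continuous, and on $\mathcal K$ coordinatewise convergence implies norm convergence. Schauder's theorem gives a fixed point $h$. It satisfies $\beta_{j,n}(u+h)=\ell_{j,n}(u)$. ∎

*Proof of Theorem 3.* Change $\hat u_k(\pm n)$ for $k\in I$ and $n\ge M$ so that $\ell_{j,n}=\delta_{j,n}/2$ for $j\in J$. The $X_w$ norm of this change tends to zero as $M\to\infty$. In particular the bound $R$ can be chosen independently of $M$. Apply Lemma 8 to the changed coefficients, with $\mathcal N=\{n\ge M\}$. ∎

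*Proof of Theorem 4(c).* For $H$, the number $\ell_{2,n}=\hat q(n)+\pi^2n^2\hat p(n)$ is the $n$-th Fourier coefficient of $q-p''/4$.

Suppose that some $q\in L^1$ gives finitely many gaps. By Theorem 4(b), $(C_0)$ holds. Then (9) gives $\ell_{2,n}=O(1/n)$. Thus $q-p''/4\in L^2$, and so $p''\in L^1$.

Conversely, let $p''\in L^1$. The functions $q=p''/4+(\text{real trigonometric polynomial})$ are dense in $L^1$. They have bounded $U$, and $\ell_{2,n}=0$ for large $n$. Apply Lemma 8 with $w=1$, $I=\{0\}$ and $J=\{2\}$. It closes all large gaps by an arbitrarily small $L^2$ change of $q$. ∎

*Proof of Theorem 4(d).* Fix a large integer $M\ge M_0(1)$ and put $\varepsilon_0=M^{-4}$. The constants below are absolute.

Let $P(x)=M^2p(Mx)$. The coefficients $u_2=P$, $u_0=P''/4$ satisfy $\sup U\le1$ and $\ell_{2,n}=0$ for all $n$. Apply Lemma 8 with $w=1$, $I=\{0\}$, $J=\{2\}$ and $\mathcal N=\{M,2M,\dots\}$. We obtain a $1/M$-periodic $Q$ with $\|Q\|_1\le C$ such that $\partial^4+\partial P\partial+Q$ has $\gamma_{2,Mn}=0$ for all $n\ge1$. Set $q(x)=M^{-4}Q(x/M)$.

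In the chart $(2,Mn)$ we have $\mathcal S(z_*)=0$. So (1) has two independent solutions at $\lambda_*=(\pi Mn)^4+O(M^2n^2)$. The two multipliers in this chart are equal and reciprocal, so $\eta_*=0$.

The entry $V_{ml}$ vanishes unless $M$ divides $m-l$. By the Neumann series, both solutions are therefore supported on $m\in M\mathbb Z$. The corresponding functions satisfy $y(x+1/M)=(-1)^ny(x)$. After rescaling, $H$ with the condition $y(x+1)=(-1)^ny(x)$ has a multiple eigenvalue
$$M^{-4}\lambda_*=(\pi n)^4+O(n^2/M^2).$$

It remains to identify its index. Since $\|p\|_\infty+\|q\|_1\le CM^{-4}$,
$$\Big|\int_0^1\big(-p|y'|^2+q|y|^2\big)dx\Big|\le CM^{-4}\big(\|y'\|_2^2+\|y\|_2^2\big).$$
The min–max principle gives $|\lambda_m^\pm-(\pi m)^4|\le CM^{-4}(1+m^2)$ for every index $m$. For large $M$ the multiple eigenvalue must therefore be $\lambda_n^-=\lambda_n^+$.

These two numbers are the $n$-th and $(n+1)$-st eigenvalues of the same Floquet fibre. So the $n$-th and $(n+1)$-st spectral bands meet for every $n\ge1$, and the spectrum is a half-line. ∎
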